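\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\begin{document}
\title{Nonequilibrium Stationary States of the Bose Gas\\ Beyond Formal Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prokhorenko's renormalization of Keldysh diagrams produces non-Gibbs stationary functionals for the interacting Bose gas. They are formal power series, are not known to be positive, and are known to cluster in at most two directions. We construct positive states that cluster in every direction. In $\mathbb R^3$ they are stationary to all orders in the coupling, and their correlations decay with any prescribed power, uniformly in the coupling. On a lattice they solve the stationary BBGKY chain exactly at any nonzero coupling, and their correlations decay exponentially. In both cases the momentum distribution can be prescribed. We also prove a converse for repulsive potentials in $\mathbb R^3$: an exactly stationary, rapidly clustering state which is analytically connected to the vacuum is given by the Gibbs formula.
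\end{abstract}

\section{Introduction}

Density expansions of kinetic equations contain divergent terms \cite{DC}. So does the Keldysh series around a nonequilibrium Gauss state. Prokhorenko \cite{P1} showed that the divergences of the one- and two-chain diagrams of a Bose gas can be absorbed into the asymptotic state. In \cite{P3,P4} he extended the subtraction to all diagrams, for interactions with a Schwartz kernel in momentum space. This gives a non-Gibbs, translation invariant, stationary functional whose correlators factorize when a group of arguments moves to infinity along a coordinate axis.

We know of no stronger existence result. It has three limitations, all recorded in section 2 of \cite{P5}. The functional is a formal series in the coupling $\lambda$. Its positivity is not asserted. The factorization extends to two directions, but the method meets an obstacle in three.

Our goal is to obtain actual states. We prove three theorems.
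\begin{enumerate}
\item For the model of \cite{P1} and a dense set of momentum distributions $n$, there are positive states with distribution $n$ which are stationary up to $O(\lambda^N)$ for every $N$. They tend to the Gauss state as $\lambda\to0$. They cluster in all directions at any prescribed power rate, uniformly in $\lambda$ (Theorem 1).
\item For the lattice model, which includes the Bose--Hubbard model in any dimension, no expansion and no error term are needed. For every $\lambda\neq0$ and every even, positive, analytic $n$ there is a positive, exactly stationary, exponentially clustering non-Gibbs state with distribution $n$ (Theorem 2).
\item In $\mathbb R^3$, for a repulsive potential of any strength, exact stationarity, rapid clustering and an analyticity condition together imply the Gibbs formula (Theorem 3).
\end{enumerate}

Theorem 3 is a quantum counterpart of the classical theorem of Gurevich and Suhov \cite{GS}; see also \cite{GeS}. A quantum statement of this kind, for a much larger class of states, is a hypothesis in \cite{NY}. In \cite{P5} it is argued, with an explicit disclaimer of rigour, that fast clustering alone forces the Gibbs formula. Theorem 2 shows that the lattice version of that claim is false.

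The results have the following limits. Stationarity always refers to the BBGKY chain. We do not claim that the states of Theorem 2, whose moments grow very fast, are invariant under a limit of finite-volume evolutions. In $\mathbb R^3$ we do not obtain exact stationarity. The cluster bound of Theorem 1 concerns the states themselves, whereas that of \cite{P3,P4} concerns each coefficient of a series.

Sections 2 and 3 describe the states and the model. In section 4 we solve the chain in formal series. In section 5 we show that small correlations can be realized by a state, and in section 6 we prove Theorem 1. Sections 7 and 8 treat the lattice. In section 9 we examine the boundary terms of the chain, and in section 10 we prove Theorem 3. Section 11 summarizes the results.

\section{States on the algebra of canonical commutation relations}

Space is $\mathbb R^3$ or $\mathbb Z^d$; on the lattice, integrals mean sums. The algebra is generated by fields $\Psi,\Psi^+$ smeared with Schwartz functions, with $[\Psi(x),\Psi^+(y)]=\delta(x-y)$. A \emph{state} is a normalized positive linear functional $\rho$.

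All our states are translation invariant and vanish on monomials with unequal numbers of $\Psi$ and $\Psi^+$. Such a state is determined by the kernels
\[
\gamma_m(X;X')=\rho\big(\Psi^+(x_1')\dots\Psi^+(x_m')\Psi(x_1)\dots\Psi(x_m)\big).
\]
All kernels below are translation invariant, symmetric in $X$ and symmetric in $X'$. The truncated kernels $\kappa_m$ are defined by
\begin{equation}\label{part}
\gamma_m=\sum_{\pi}\prod_{B\in\pi}\kappa(B).
\end{equation}
Here $\pi$ runs over partitions of the $2m$ arguments into \emph{balanced} blocks, that is, blocks with equally many primed and unprimed arguments. The state has momentum distribution $n$ if $\kappa_1(x;x')=\check n(x-x')$, where $\check n$ is the inverse Fourier transform. It is a Gauss state if $\kappa_m=0$ for $m\ge2$.

Let $D$ be the diameter of the set of arguments, and suppose that $|\kappa_m|\le C_m(1+D)^{-s}$ for all $m$. Translate any group of arguments of a smeared correlator by a vector $a$. Then the correlator factorizes with error $O(|a|^{-s})$, whatever the direction of $a$. Indeed, every term of the error contains a $\kappa$ or a commutator joining the two groups.

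Positivity will come from the Glauber--Sudarshan representation.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\psi$ be a translation invariant complex random field with finite moments, whose unbalanced moments vanish. Then its cumulants are the truncated kernels of a state.}

\medskip\noindent\textbf{Proof.} In a polynomial $A$ replace $\Psi,\Psi^+$ by $\Psi+\psi,\Psi^++\bar\psi$. Take the Fock vacuum expectation and average over $\psi$. This functional is positive, and its $\gamma_m$ equals $\mathbb E\prod_i\psi(x_i)\bar\psi(x_i')$. $\square$

\section{The model}

The Hamiltonian is
\[
H=\int\Psi^+h\Psi\,dx+\frac\lambda2\iint V(x-y)\Psi^+(x)\Psi^+(y)\Psi(y)\Psi(x)\,dx\,dy,
\]
with $V$ real and even. In $\mathbb R^3$ we take $h=-\Delta/2$ and $V\in S(\mathbb R^3)$, as in \cite{P1}; the chemical potential drops out of the equations of motion. On $\mathbb Z^d$, $h$ is convolution with a real even function.

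Put $h_X=\sum_ih_{x_i}$ and $H_m=h_X+\lambda\sum_{i<j}V(x_i-x_j)$. The Heisenberg equations give the BBGKY chain $i\partial_t\gamma_m=E_m$, where
\begin{gather*}
E_m=[H_m,\gamma_m]+\lambda\,\mathcal C\gamma_{m+1},\\
(\mathcal C\gamma_{m+1})(X;X')=\int F(X,X';y)\,\gamma_{m+1}(X,y;X',y)\,dy,\\
F(X,X';y)=\sum_i\big(V(x_i-y)-V(x_i'-y)\big).
\end{gather*}

\noindent\textbf{Definition.} A state is \emph{stationary} if $E_m=0$ for all $m$.

\medskip\noindent\textbf{Lemma 2.} \emph{All $E_m$ vanish if, for all $m$,}
\begin{equation}\label{conn}
(h_X-h_{X'})\kappa_m+\lambda(\mathcal C\kappa_{m+1}+Q_m)=0 .
\end{equation}
\emph{Here $Q_m$ depends only on $\kappa_1,\dots,\kappa_m$. It is the sum of the following terms, minus the same terms with $x_i',x_j'$ in place of $x_i,x_j$.}

(a) \emph{$V(x_i-x_j)$, $i<j$, times a product of one or two $\kappa$'s whose arguments partition $(X;X')$. Each factor contains $x_i$ or $x_j$.}

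(b) \emph{$\int dy\,V(x_i-y)$ times a product of two or three $\kappa$'s whose arguments partition $(X,y;X',y)$. Each factor contains $x_i$ or a copy of $y$.}

\medskip\noindent\textbf{Proof.} Insert (\ref{part}) into $E_m$. In each term, mark the arguments on which $h$ or $V$ acts, including both copies of $y$. The blocks without marked arguments factor out and sum to a $\gamma$. Hence $E_m=\sum_Be(B)\gamma(B^c)$, where $B$ runs over nonempty balanced subsets of $(X;X')$ and $e$ is the left side of (\ref{conn}). $\square$

\section{A stationary formal series}

In sections 4--6 space is $\mathbb R^3$.

\medskip\noindent\textbf{Definition.} A function $n=g^2$ is \emph{admissible} if $g>0$ is a Schwartz function, $|\partial^\alpha g|\le C_\alpha g$ for all $\alpha$, and all the functions $\Lambda(q)\Lambda(-q)\partial^\alpha\hat V(q)$ decrease rapidly. Here $\Lambda(q)=\sup_kg(k-q)/g(k)\ge1$.

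\medskip
An admissible $n$ has a bounded logarithmic derivative, so it is never a Bose--Einstein distribution.

\medskip\noindent\textbf{Lemma 3.} \emph{For every $V$, admissible functions are dense among the nonnegative Schwartz functions.}

\medskip\noindent\textbf{Proof.} Let $g_0(k)=\prod_{j\ge1}(1+|k|^2/R_j^2)^{-1}$ with $R_j\ge2^j$. It decreases rapidly, the derivatives of $\log g_0$ are bounded, and $\Lambda(q)\le\prod_j(1+|q|/R_j)^2$.

Enumerate the functions $(1+|q|)^N|\partial^\alpha\hat V(q)|$. Choose the $R_j$ successively, so large that multiplication by the new factor $(1+|q|/R_j)^4$ raises each of the first $j$ suprema by at most $2^{-j}$. Then $g_0^2$ is admissible.

If $0\le n_0\in C_c^\infty$ and $\varepsilon>0$, then $\sqrt{n_0+\varepsilon g_0^2}/g_0$ is smooth, positive and constant outside a compact set. So $n_0+\varepsilon g_0^2$ is admissible, and these functions are dense. $\square$

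\medskip
Fix an admissible $n$. Let $G$ multiply the momentum representation of a kernel by $\prod_ig(k_i)g(k_i')$. It maps tempered distributions to smooth functions of polynomial growth, and $G\delta=\check n$.

\medskip\noindent\textbf{Lemma 4.} \emph{There are Hermitian tempered kernels $u_m^{(r)}$ such that}
\[
\kappa_1=\check n,\qquad\kappa_m=\sum_{r\ge m-1}\lambda^rGu_m^{(r)}\quad(m\ge2)
\]
\emph{solve (\ref{conn}) as formal power series.}

\medskip\noindent\textbf{Proof.} Write $\kappa_m=Gu_m$. The transform $\hat u_m$ is a tempered distribution on the subspace $\Gamma_m=\{\sum k_i=\sum k_i'\}$.

We first show that every term of $\mathcal C\kappa_{m+1}+Q_m$ is again $G$ applied to a tempered distribution. In a term of $\mathcal C\kappa_{m+1}$ or of type (b), let the two copies of $y$ carry momenta $p+q$ and $p$. Divide by the external factors $g$. What remains is a tensor product of $\hat u$'s, multiplied by a constant times
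\[
\hat V(q)\,g(p+q)\,g(p)\,g(k_i-q)/g(k_i),
\]
and pushed forward by a linear map $L$ into $\Gamma_m$. The multiplier and its derivatives decrease rapidly in $(p,q)$, uniformly in the other variables. The map $(L,p,q)$ is injective. So for a Schwartz function $f$ on $\Gamma_m$, the product of $f\circ L$ with the multiplier is a Schwartz function, depending continuously on $f$. The push-forward is therefore tempered.

For type (a) we adjoin the transferred momentum $q$ as an integration variable. The same argument then applies to the multiplier
\[
\hat V(q)\,\frac{g(k_i-q)\,g(k_j+q)}{g(k_i)\,g(k_j)}.
\]

We look for real $\hat u_m$ that are even under the exchange of primed and unprimed momenta. The multipliers are real, so the distributions just described sum to a real and odd one. On $\Gamma_1$ the exchange is the identity. Hence (\ref{conn}) holds automatically for $m=1$.

For $m\ge2$ the coefficient of $\lambda^r$ in (\ref{conn}) reads
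\[
\tfrac12\sum_i(k_i^2-k_i'^2)\,\hat u_m^{(r)}=T_m^{(r)}.
\]
Here $T_m^{(r)}$ is tempered, real and odd, and is determined by the orders below $r$. The polynomial on the left is not identically zero on $\Gamma_m$. By the H\"ormander--\L ojasiewicz theorem \cite{Ho}, multiplication by a nonzero polynomial maps $S'$ onto $S'$. Take a solution and average it over permutations, exchange and complex conjugation.

By induction $T_m^{(r)}=0$ for $r<m-1$. In that case we take the zero solution. $\square$

\medskip
Only tensor products of distributions occur in this proof. The products of propagators with a common singular support, which cause the divergences of \cite{P1}, do not arise.

\section{States with prescribed small correlations}

Fix $s>0$. Let $\mathcal B_m$ be the real Banach space of continuous Hermitian kernels with finite norm
\[
\|f\|=\sum_{j\in(\mathbb Z^3)^{2m},\ j_1=0}(1+\operatorname{diam}j)^s\sup_{j+[0,1]^{6m}}|f| .
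\]
By translation invariance, any other component of $j$ may be fixed instead of $j_1$. We have $|f|\le C(1+D)^{-s}\|f\|$ and $\|Gf\|\le C_m\|f\|$.

The next lemma uses a field version of the Cornish--Fisher transformation of a Gaussian variable.

\medskip\noindent\textbf{Lemma 5.} \emph{For each $R\ge2$ there is $\varepsilon_R>0$ with the following property. Let $v_m\in\mathcal B_m$, $2\le m\le R$, and $\varepsilon=\sum\|v_m\|<\varepsilon_R$. Then there is a state with}
\[
\kappa_1=\check n,\qquad\kappa_m=Gv_m\quad(2\le m\le R),\qquad\|\kappa_m\|\le C_{m,R}\,\varepsilon\quad(m>R).
\]

\noindent\textbf{Proof.} Let $\eta$ be complex white noise. For $f=(f_1,\dots,f_R)\in\bigoplus\mathcal B_m$ put
\[
\xi(x)=\eta(x)+\sum_{m=1}^R\frac1{2(m!)^2}\int f_m(x,x_2,\dots,x_m;X')\,{:}\prod_{i=2}^m\bar\eta(x_i)\prod_{i=1}^m\eta(x_i'){:}\;,
\]
where the integral is a multiple Wiener integral over all variables except $x$. The field $\psi=\check g*\xi$ lies in a finite sum of Wiener chaoses, and its law is invariant under translations and constant phases. So Lemma 1 applies.

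The cumulants of $\psi$ are $Gu_m$, where $u_m$ are those of $\xi$. By Wick's theorem \cite{Ja}, $u_m$ is a finite sum over connected graphs without self-contractions.

The only graph with no vertex $f_l$ gives $\delta(x-x')$, for $m=1$. A connected graph with exactly one vertex $f_l$ must have $l=m$. There are $2m$ positions for this vertex and $(m-1)!\,m!$ contractions for each. Since $f_m$ is Hermitian, these graphs sum to $f_m$. Thus
\[
u_m=\delta_{m1}\,\delta+f_m+P_m(f),
\]
where the polynomial $P_m$ has no constant or linear term.

The norm of a connected graph is at most the product of the norms of its vertices. To see this, bound each integral by a sum of suprema over unit cubes. For a connected family of overlapping sets, $1+\operatorname{diam}$ of the union is at most the product of the same quantities for the sets. Now drop the identifications of cubes along the lines outside a spanning tree, and sum starting from the leaves.

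So $f\mapsto(f_m+P_m(f))_{m\le R}$ is a continuous polynomial map of $\bigoplus\mathcal B_m$ into itself, and its derivative at $0$ is the identity. By the inverse function theorem it takes the value $(0,v_2,\dots,v_R)$ at some $f$ with $\|f\|\le2\varepsilon$. For $m>R$ we have $u_m=P_m(f)$, and the graph bound gives the last assertion. $\square$

\section{Stationarity to all orders in $\mathbb R^3$}

\noindent\textbf{Theorem 1.} \emph{Let $V\in S(\mathbb R^3)$ be real and even, let $n$ be admissible, and let $s>0$. For all sufficiently small $\lambda\neq0$ there are translation invariant states $\rho_\lambda$ with the following properties.}

(i) \emph{The momentum distribution of $\rho_\lambda$ is $n$.}

(ii) \emph{$|\kappa_m|\le C_m|\lambda|^{1/2}(1+D)^{-s}$ for $m\ge2$.}

(iii) \emph{Each $\kappa_m$ has an asymptotic expansion in powers of $\lambda$, and for all $m,N$ there are $C,p$ such that $|E_m|\le C|\lambda|^N(1+D)^p$.}

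\emph{The constants do not depend on $\lambda$.}

\medskip\noindent\textbf{Proof.} Take a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. For $L\ge1$ let $T_L$ first multiply a kernel by $\chi(L^{-2}\sum(k_i^2+k_i'^2))$ in momentum space. Let it then multiply by $\chi(L^{-2}\sum|y-y'|^2)$ in position space, the sum running over all pairs of arguments. Both operations preserve the symmetries of our kernels.

For a tempered kernel $u$, the norm $\|T_Lu\|$ grows at most polynomially in $L$. Also $L^j(u-T_Lu)$ is bounded in $S'$ for every $j$, because the transposed cutoffs change a Schwartz function by $O(L^{-j})$ in every seminorm.

For each $r$ only finitely many of the kernels $u_m^{(r)}$ of Lemma 4 are nonzero. So we can choose $\delta_r>0$ such that, with $L_r=|\lambda|^{-\delta_r}$,
\[
\|T_{L_r}u_m^{(r)}\|\le c_r|\lambda|^{-1/4}\qquad\text{for all }m\ge2,\ 0<|\lambda|\le1 .
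\]
Next choose $\lambda_R\le1/2$ decreasing to zero, such that $c_r\le\lambda_R^{-1/4}$ for $r\le R$ and $2R\lambda_R^{1/2}<\varepsilon_R$. For $\lambda_{R+1}<|\lambda|\le\lambda_R$ put
\[
v_m=\sum_{r=1}^R\lambda^r\,T_{L_r}u_m^{(r)},\qquad2\le m\le R .
\]
The $r$-th term has norm at most $|\lambda|^{r-1/2}$, so $\|v_m\|\le2|\lambda|^{1/2}$. Let $\rho_\lambda$ be the state given by Lemma 5. Then (i) holds.

For $R\ge m$, (ii) follows from the bound on $v_m$, with a constant independent of $R$. For the finitely many $R<m$ it follows from the last assertion of Lemma 5.

Fix $m$ and $N$, and let $\lambda$ be so small that $R>m+N$. The terms of $v_m$ with $r>N$ have total norm at most $2|\lambda|^{N+1/2}$. In the other terms, removing $T_{L_r}$ causes an error smaller than any power of $\lambda$ in $S'$. The map $G$ takes a bounded set of translation invariant distributions to functions whose derivatives obey common polynomial bounds in $D$. Hence
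\[
\Big|\partial^\alpha\Big(\kappa_m-\sum_{r\le N}\lambda^rGu_m^{(r)}\Big)\Big|\le C|\lambda|^{N+1/2}(1+D)^p,\qquad|\alpha|\le2 .
\]
Insert these expansions into $E_m$, which is a polynomial in $\kappa_1,\dots,\kappa_{m+1}$ and their derivatives. The integral over $y$ preserves polynomial bounds, since $V$ is a Schwartz function. The terms of order at most $N$ cancel by Lemmas 2 and 4. This proves (iii). $\square$

\section{Solution of one equation of the lattice chain}

In sections 7 and 8 space is $\mathbb Z^d$, $d\ge1$. We assume that
\begin{equation}\label{lat}
\lambda V\not\equiv0,\qquad|h(x)|+|V(x)|\le Ce^{-a|x|}\quad\text{for some }a>0 .
\end{equation}
Let $\mathcal E_m$ consist of the real kernels bounded by $C(1+D)^pe^{-aD}$ for some $C,p$. The words \emph{even} and \emph{odd}, applied to kernels, refer to the exchange of $X$ and $X'$. We regard $X,X'$ as multisets and call the pair \emph{diagonal} if $X=X'$.

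For a finite nonempty set $S$ of sites,
\begin{equation}\label{sum}
\sum_y(1+D(S\cup y))^pe^{-aD(S\cup y)}\le C_p(1+D(S))^{p+d}e^{-aD(S)} .
\end{equation}
This follows by fixing $x\in S$ and splitting the sum at $|y-x|=D(S)$.

In each term of $Q_m$ and of $(h_X-h_{X'})\kappa_m$, the sets of arguments of the factors form a connected family. Their diameters therefore add up to at least the diameter of the union. By (\ref{sum}), if $\kappa_j\in\mathcal E_j$ are even for $j\le m$, then $Q_m$ and $(h_X-h_{X'})\kappa_m$ are odd elements of $\mathcal E_m$.

In section 4 we solved (\ref{conn}) for $\kappa_m$. Now we solve it for $\kappa_{m+1}$, which involves no energy denominators.

\medskip\noindent\textbf{Lemma 6.} \emph{For every odd $\Phi\in\mathcal E_m$ there is an even $\kappa\in\mathcal E_{m+1}$, vanishing on diagonal pairs, with $\mathcal C\kappa=\Phi$. Kernels supported on diagonal pairs are annihilated by $\mathcal C$.}

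\medskip\noindent\textbf{Proof.} Write $(X,X')=(I\cup Y,I'\cup Y)$, where $I$ and $I'$ have no common site. This representation is unique. Let $c$ be the multiplicity function of $I$ minus that of $I'$. Then $F(X,X';y)=\ell_c(y)$, where $\ell_c=V*c$.

Adding $y$ to both $X$ and $X'$ does not change $c$. So the equation splits into independent equations
\[
\iota\kappa_c=\Phi_c,\qquad(\iota K)(Y)=\sum_y\ell_c(y)K(Y\cup y),
\]
for symmetric functions of $Y$. For $c=0$ both $\iota$ and $\Phi_c$ vanish. This gives the second assertion, and we put $\kappa_c=0$ there.

We claim that $\max|\ell_c|\ge\delta>0$ for all integer-valued $c\neq0$ with $\sum|c|\le2m$. Otherwise take a sequence with $\max|\ell_c|\to0$, translate so that $c(0)\ne0$, and pass to a pointwise convergent subsequence. The limit is a finitely supported $c\ne0$ with $V*c=0$. Then the nonzero trigonometric polynomial $\hat c$ vanishes on the nonempty open set where $\hat V\neq0$, which is impossible.

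Let $y_c$ be the lexicographically first point at which $|\ell_c|$ is maximal. By the claim, its distance from $I\cup I'$ is bounded uniformly in $c$. Define
\[
(JK)(y_0,\dots,y_r)=\frac1{\ell_c(y_c)}\sum_{i=0}^r\delta_{y_i,y_c}\,K(y_0,\dots,y_{i-1},y_{i+1},\dots,y_r).
\]
Then $\iota J-J\iota=1$, so $\iota J^{j+1}=J^{j+1}\iota+(j+1)J^j$. With $r=m-|I|$ put
\[
\kappa_c=\sum_{j=0}^r\frac{(-1)^j}{(j+1)!}\,J^{j+1}\iota^j\Phi_c .
\]
Since $\iota^{r+1}\Phi_c=0$, the sum for $\iota\kappa_c$ telescopes to $\Phi_c$. For $|I|=m+1$ put $\kappa_c=0$.

The construction commutes with translations. Under exchange, $\Phi$, $\iota$ and $J$ all change sign, so $\kappa$ is even. By (\ref{sum}), $\iota$ preserves bounds of the form $C(1+D)^pe^{-aD}$, uniformly in $c$. So does $J$, which adds a point at bounded distance and divides by a number of modulus at least $\delta$. $\square$

\section{Exactly stationary states on the lattice}

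We first need a test which excludes equilibrium. Let $K=H-\mu N$. A Gibbs state with parameters $\beta>0$ and $\mu$ satisfies the energy--entropy inequality \cite[Theorem 5.3.15]{BR}
\[
\beta\rho(A^*[K,A])\ge\rho(A^*A)\log\frac{\rho(A^*A)}{\rho(AA^*)} .
\]
In particular, for local polynomials $A$,
\begin{equation}\label{eeb}
\beta\rho(A^*[K,A])\ge\rho(A^*A)-\rho(AA^*).
\end{equation}
This inequality passes to limits of finite-volume Gibbs correlators. We call a state \emph{non-Gibbs} if (\ref{eeb}) fails for every choice of $\beta>0$ and $\mu$. Put
\[
Y_m=\sum_yV(y)\,\gamma_{m+1}(0,\dots,0,y;0,\dots,0,y).
\]

\noindent\textbf{Lemma 7.} \emph{There are numbers $B_m\ge0$, each determined by $H$ and $\kappa_1,\dots,\kappa_m$, such that a state with $|\lambda Y_m|\ge1+B_m$ for all $m$ is non-Gibbs.}

\medskip\noindent\textbf{Proof.} Apply (\ref{eeb}) to $\Psi(0)^m$ and to $\Psi^+(0)^m$, and order normally. The terms containing $\gamma_{m+1}$ are $-\beta m\lambda Y_m$ and $+\beta m\lambda Y_m$ respectively. The other terms contain only $\gamma_j$ with $j\le m$, multiplied by $1$, $\beta$ or $\beta\mu$. Let $B_m$ be the sum of their absolute values without these factors. Then
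\[
\beta m|\lambda Y_m|\le(1+\beta+\beta|\mu|)B_m .
\]
For large $m$ this contradicts the hypothesis. $\square$

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (\ref{lat}). Let $n$ be an even, strictly positive, continuous function on the Brillouin torus with $|\check n(x)|\le Ce^{-a|x|}$. Then there is a translation invariant, stationary, non-Gibbs state with momentum distribution $n$ and}
\[
|\kappa_m|\le C_m(1+D)^{p_m}e^{-aD}\qquad\text{for all }m .
\]

Lemma 6 leaves the diagonal part of each $\kappa_m$ free. We use this freedom to obtain positivity, by means of rare configurations of large amplitude. The use of signed measures with arbitrary moments goes back to Boas \cite{Bo}.

\medskip\noindent\textbf{Proof.} \emph{Step 1. Elementary measures.} A \emph{monomial of order $m$} is an unordered pair $\alpha=\{X,X'\}$ of $m$-point multisets. Let $S(\alpha)$ be its set of sites and $D(\alpha)$ the diameter of this set. Even kernels are functions of $\alpha$. We write $z^X=\prod_{x\in X}z_x$.

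For each $\alpha$ of order $m\ge2$ there is a real Schwartz function $\sigma_\alpha$ on $\mathbb C^{S(\alpha)}$ whose moments $z^X\bar z^{X'}$ and $z^{X'}\bar z^X$ equal $1$, and whose other moments, including the total mass, are all zero. Indeed, the moments are the derivatives of the Fourier transform at the origin. It suffices to take a transform in $C_c^\infty$ which equals a suitable polynomial near the origin, and then to take the real part of the function.

Let $\mu_\alpha(z)$ be the maximum of $|\sigma_\alpha|$ over independent rotations of the phases of the $z_x$. This function decreases rapidly and dominates $|\sigma_\alpha|$. Only its diagonal moments can be nonzero.

We order the sites lexicographically and let $\sigma_\alpha$ depend only on the pattern of multiplicities. The choice then commutes with translations, and there are finitely many different functions for each $m$.

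For $M\ge1$ let $\sigma_\alpha^M$ and $\mu_\alpha^M$ be $M^{-m}$ times the images of the corresponding measures under $z\mapsto\sqrt Mz$. We regard them as measures on $\mathbb C^{\mathbb Z^d}$, with $z=0$ outside $S(\alpha)$. The moments of $\sigma_\alpha^M$ do not depend on $M$. The diagonal moments of $\mu_\alpha^M$ of order $j\ge0$ lie between $0$ and $c_{m,j}M^{j-m}$.

\smallskip
\emph{Step 2. The kernels.} Put $\kappa_1=\check n$ and $\varepsilon=\min(1,\min n)$. Let $m\ge2$, and suppose that even kernels $\kappa_j\in\mathcal E_j$ have been chosen for $j<m$. By Lemma 6 there is an even $\kappa_m^0\in\mathcal E_m$, zero on diagonal pairs, with
\[
\mathcal C\kappa_m^0=-\lambda^{-1}(h_X-h_{X'})\kappa_{m-1}-Q_{m-1}.
\]
Fix $y_0$ with $V(y_0)\ne0$. Let $\chi_m$ be the indicator of the diagonal monomials in which $X$ is a translate of $(0,\dots,0,y_0)$. Put
\[
b_m=\kappa_m^0\pm\frac{1+B_{m-1}}{|\lambda V(y_0)|}\,\chi_m ,
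\]
with a sign to be chosen below. Note that $|b_m|$ does not depend on this sign.

For $\alpha$ of order $m$ define
\[
w_\alpha=A_m(1+D(\alpha))^{r_m}e^{-aD(\alpha)},\qquad M_\alpha=K_m(1+D(\alpha))^{r_m+2md},
\]
where $A_m$ and $r_m\ge0$ are so large that
\begin{equation}\label{w}
w_\alpha\ge|b_m(\alpha)|+e^{-aD(\alpha)} .
\end{equation}
For a monomial $\alpha'$ of any order $j\ge1$, let $t_m(\alpha')$ be the corresponding moment of $\sum w_\alpha\mu_\alpha^{M_\alpha}$, the sum being over all $\alpha$ of order $m$. It vanishes unless $\alpha'$ is diagonal. Only those $\alpha$ with $S(\alpha)\supset S(\alpha')$ contribute.

For $j\ge m$, (\ref{sum}) shows that $t_m$ defines an element of $\mathcal E_j$. For $j<m$ and $x\in S(\alpha')$,
\[
t_m(\alpha')\le\frac{c_{m,j}A_m}{K_m}\,e^{-aD(\alpha')}\sum_{\alpha:\ x\in S(\alpha)}(1+D(\alpha))^{-2md}.
\]
The sum converges, because it has $O(L^{(2m-1)d})$ terms with $D(\alpha)\le L$. So we can choose $K_m\ge1$ such that
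\begin{equation}\label{t}
0\le t_m(\alpha')\le2^{-m}\varepsilon\,e^{-aD(\alpha')}\qquad\text{if $\alpha'$ has order less than }m .
\end{equation}
By the same estimate with $j=0$, we may also assume that the measures $w_\alpha\mu_\alpha^{M_\alpha}$ of order $m$ with $x\in S(\alpha)$ have total mass at most $2^{-m}$.

Now define, on monomials of order $m$,
\[
\kappa_m=b_m+\sum_{l=2}^mt_l .
\]
The two choices of sign in $b_m$ give values of $\lambda Y_{m-1}$ which differ by at least $2(1+B_{m-1})$. We choose one for which $|\lambda Y_{m-1}|\ge1+B_{m-1}$.

The kernel $\kappa_m$ is even, belongs to $\mathcal E_m$, and differs from $\kappa_m^0$ only on diagonal pairs. By Lemma 6, equation (\ref{conn}) with index $m-1$ holds. This completes the induction.

\smallskip
\emph{Step 3. Positivity.} For $\alpha$ of order $m\ge2$ put
\[
s_\alpha=b_m(\alpha)-\sum_{l>m}t_l(\alpha).
\]
By (\ref{w}) and (\ref{t}), $|s_\alpha|\le w_\alpha$. Hence each
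\[
\nu_\alpha=w_\alpha\mu_\alpha^{M_\alpha}+s_\alpha\sigma_\alpha^{M_\alpha}
\]
is a finite positive measure, bounded by $2w_\alpha\mu_\alpha^{M_\alpha}$.

Let $\nu=\sum\nu_\alpha$. By (\ref{t}) its moments of positive degree converge absolutely. Its unbalanced moments vanish. Its moment at a monomial $\alpha$ of order $m\ge2$ is
\[
\sum_{l\ge2}t_l(\alpha)+s_\alpha=\kappa_m(\alpha).
\]
Its moment $z_x\bar z_{x'}$ equals $t_*\delta_{xx'}$, where $0\le t_*\le\varepsilon/2$ by (\ref{t}).

Take independent Poisson processes with intensities $\nu_\alpha$, and let $\psi_1\in\mathbb C^{\mathbb Z^d}$ be the sum of all their points. Almost surely each site receives finitely many contributions. By Campbell's formula, the cumulants of $\psi_1$ are the moments of $\nu$.

Let $\psi_0$ be an independent, phase invariant Gaussian field with spectral density $n-t_*>0$. The cumulants of $\psi_0+\psi_1$ are exactly the $\kappa_m$. By Lemma 1 they define a state. It is stationary by Lemma 2 and non-Gibbs by Lemma 7. $\square$

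\section{Notes on boundary terms in the BBGKY chain}

We return to $\mathbb R^3$. Section 14 of \cite{P1} observes that, for Bogoliubov's pair distribution, the flux of the second particle through a distant sphere equals the collision integral. For a rapidly clustering state this flux is zero. We now draw an exact consequence from its vanishing.

In a finite volume, multiply the $N$-particle component of a density matrix by $(1-\tau)^N$ and normalize. Divide the new reduced density matrices by $(1-\tau)^m$. The resulting kernels satisfy
\begin{equation}\label{flow}
\partial_\tau\gamma_m(X;X')=-\int\big[\gamma_{m+1}(X,y;X',y)-\gamma_1(y;y)\,\gamma_m(X;X')\big]\,dy .
\end{equation}
This equation also makes sense in infinite volume. Let $\mathcal S_m$ be the space of smooth kernels which, with all their derivatives, decrease faster than any power of $D$.

\medskip\noindent\textbf{Definition.} A state is \emph{gaseous} if $\kappa_m\in\mathcal S_m$ for all $m$, and if (\ref{flow}) has a solution with $\gamma_m(0)=\gamma_m$ in a connected complex neighbourhood $U$ of $[0,1]$. We require the $\gamma_m(\tau)$ to be continuous kernels, holomorphic in $\tau$ both in the supremum norm and in the operator norm on $L^2(\mathbb R^{3m})$. For fixed $X,X'$ the integrand in (\ref{flow}) must be holomorphic with values in $L^1(dy)$.

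\medskip
For a Gibbs state, $\tau$ rescales the activity. The definition then expresses the absence of a phase transition between the state and the vacuum; compare Ginibre's results at small activity \cite{Gi}. It does not presuppose equilibrium. For example, every Gauss state with Schwartz $n\ge0$ is gaseous, the solution being the Gauss functional with distribution $n/(1+\tau n)$.

\medskip\noindent\textbf{Lemma 8.} \emph{For a gaseous state, the Taylor coefficients of the truncated kernels $\kappa_m(\tau)$ at $\tau=0$ belong to $\mathcal S_m$.}

\medskip\noindent\textbf{Proof.} Consider the system
\[
\partial_\tau\kappa_m(X;X')=-\int\Big[\kappa_{m+1}(X,y;X',y)+\sum\kappa(X_1,y;X_1')\,\kappa(X_2;X_2',y)\Big]dy,
\]
where the sum runs over splittings of $X$ and $X'$ which make both blocks balanced. Its right side preserves the spaces $\mathcal S_m$. So it has a formal solution in powers of $\tau$ with coefficients in these spaces. By (\ref{part}) the corresponding $\gamma_m$ solve (\ref{flow}). But (\ref{flow}) determines the Taylor coefficients recursively, so they coincide with those of $\gamma_m(\tau)$. $\square$

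\medskip
By analytic continuation, $\gamma_m(\tau)$ is translation invariant and symmetric for $\tau\in U$, and Hermitian for $\tau\in[0,1]$. Put $W_m=\gamma_m(1)$.

\medskip\noindent\textbf{Lemma 9.} \emph{For a stationary gaseous state, $W_m$ commutes with $e^{itH_m}$.}

\medskip\noindent\textbf{Proof.} Put
\[
E_m(\tau)=[H_m,\gamma_m(\tau)]+\lambda(1-\tau)\,\mathcal C\gamma_{m+1}(\tau).
\]
We compute with Taylor series at $\tau=0$, where Lemma 8 justifies exchanging integrals and derivatives. The integral
\[
\int\big[E_{m+1}(X,y;X',y)-\gamma_1(y;y)\,E_m(X;X')\big]dy
\]
consists of four parts.
\begin{itemize}
\item The commutator with $H_m$ gives $-[H_m,\partial_\tau\gamma_m]$, by (\ref{flow}).
\item The interaction of $y$ with $X$ and $X'$ gives $\lambda\,\mathcal C\gamma_{m+1}$.
\item The terms with $\mathcal C$ give $-\lambda(1-\tau)\,\mathcal C\partial_\tau\gamma_{m+1}$, because $F$ is unchanged when $y$ is added to both $X$ and $X'$.
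\item The kinetic energy of $y$ gives $-\frac12\int\operatorname{div}\mathbf j\,dy$, where
\[
\mathbf j(y)=(\nabla_y-\nabla_{y'})\gamma_{m+1}(X,y;X',y')\big|_{y'=y}.
\]
This is the boundary term. It vanishes, since by Lemma 8 the field $\mathbf j$ is a constant vector plus a Schwartz function of $y$.
\end{itemize}
The four parts sum to $-\partial_\tau E_m$. All $E_m(0)$ are zero, so by induction all Taylor coefficients of all $E_m$ are zero.

The function $E_m(\tau)$ is holomorphic in $U$ with values in distributions. Hence $E_m(1)=[H_m,W_m]=0$ as a distribution. Since $W_m$ is bounded and $C_c^\infty$ is a core for $H_m$, the lemma follows. $\square$

\section{Derivation of the Gibbs formula}

Let $P_m$ be the total momentum of $m$ particles, and let $\Pi_m$ be the projection onto symmetric functions.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $V\in S(\mathbb R^3)$ be even, with $\lambda V\ge0$ and $\lambda V\not\equiv0$. For every stationary gaseous state there are $\beta>0$, $u\in\mathbb R^3$ and $z\in\mathbb R$ such that}
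\begin{equation}\label{gibbs}
W_m=m!\,z^me^{-\beta(H_m-u\cdot P_m)}\,\Pi_m\qquad\text{for all }m .
\end{equation}
\emph{These five numbers determine the state. Its kernels are the analytic continuations, from $t=0$ to $t=1$, of the Gibbs activity expansions with activity $tz$.}

\medskip
The first step of the proof uses the fact that free evolution removes the higher truncated functions. This idea comes from Haag--Ruelle theory and is used formally in \cite{P5}. Lemma 9 lets us apply it to finitely many particles.

\medskip\noindent\textbf{Proof.} The operator $W_1$ is multiplication by a real function $\varphi$ of the momentum. The Taylor coefficients of $\gamma_1(\tau)$ at $0$ are Schwartz multipliers, and the multipliers in $C_0(\mathbb R^3)$ form a closed subspace in the operator norm. So $\varphi$ is continuous and tends to zero at infinity.

\smallskip
\emph{Step 1. Scattering.} Let $H_m^0$ be the free Hamiltonian. For $f\in L^2(\mathbb R^{3m})$ put
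\[
f_t(\tau)=\big(\gamma_m(\tau)-m!\,\gamma_1(\tau)^{\otimes m}\Pi_m\big)e^{-itH_m^0}f .
\]
By (\ref{part}) and Lemma 8, each Taylor coefficient of the operator in brackets is a finite sum of products of kernels from the spaces $\mathcal S_j$. Each product has a factor with $j\ge2$. Let $x_a',x_b'$ be two primed arguments of that factor.

By Schur's test the product is a bounded operator, and its norm on functions supported in $\{|x_a'-x_b'|>L\}$ tends to zero as $L\to\infty$. For fixed $L$, the norm of $e^{-itH_m^0}f$ on the complementary set tends to zero as $t\to\pm\infty$. So every Taylor coefficient of $f_t$ tends to zero.

The $f_t$ are locally bounded in $U$, uniformly in $t$. By Vitali's theorem $f_t(1)\to0$. Multiply by $e^{itH_m}$ and use Lemma 9. This gives
\begin{equation}\label{int}
W_m\Omega_m^\pm=m!\,\Omega_m^\pm\,\varphi^{\otimes m}\Pi_m,
\end{equation}
where $\Omega_m^\pm$ are the strong limits of $e^{itH_m}e^{-itH_m^0}$ as $t\to\pm\infty$.

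\smallskip
\emph{Step 2. The function $\varphi$.} Since $W_2$ is self-adjoint, (\ref{int}) shows that $\varphi\otimes\varphi$ commutes with the scattering operator $(\Omega_2^+)^*\Omega_2^-$ on symmetric functions.

Write the momenta as $p\pm k$, and put $v=\sqrt{\lambda V}$. The scattering operator differs from the identity by a constant times $\delta(k^2-k'^2)T(k',k)$, where \cite[section XI.6]{RS}
\[
T(k',k)=\big\langle ve^{ik'x},(1+\mathcal K_{|k|})^{-1}ve^{ikx}\big\rangle,\qquad\mathcal K_r(x,y)=\frac{v(x)\,e^{ir|x-y|}\,v(y)}{4\pi|x-y|}.
\]
The operator $\mathcal K_r$ is continuous in $r$ in the Hilbert--Schmidt norm, and $\mathcal K_0\ge0$. Hence $T$ is continuous near the origin and $T(0,0)>0$. In particular $T(k',k)+T(-k',k)\neq0$ for small momenta. Therefore, for some $k_0>0$ and all $p$,
\[
\varphi(p+k)\varphi(p-k)=\varphi(p+k')\varphi(p-k')\qquad\text{if }|k|=|k'|<k_0 .
\]

If $\varphi\equiv0$, take $z=0$. Otherwise consider $\log|\varphi|$ on a connected component of $\{\varphi\ne0\}$. Take logarithms in the last equation, mollify in $p$ and expand to second order in $k$. We find that the distributional Hessian of $\log|\varphi|$ is a multiple of the unit matrix. Then all third derivatives vanish, and on this component
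\[
\log|\varphi(p)|=c_0+c_1\cdot p-\beta p^2/2 .
\]
This expression is finite at any boundary point, so the component is all of $\mathbb R^3$. Since $\varphi\to0$ at infinity, $\beta>0$. Thus $\varphi(p)=ze^{-\beta(p^2/2-u\cdot p)}$.

\smallskip
\emph{Step 3. Completeness.} Since $\lambda V\ge0$, no cluster of two or more particles has a bound state of energy $\le0$. For Schwartz pair potentials there are no bound states of positive energy \cite{FH}. For such potentials the ranges of the channel wave operators span the whole space \cite{SS}. Only the free channel is present, so $\Omega_m^\pm$ is unitary. It intertwines $H_m^0$ with $H_m$ and commutes with $P_m$. Now (\ref{int}) gives (\ref{gibbs}).

Finally, (\ref{flow}) determines all Taylor coefficients of $\gamma_m(\tau)$ at $\tau=1$ from the operators $W_j$. With the data (\ref{gibbs}) and $t=1-\tau$, this is the recursion which generates the expansion of $t^{-m}$ times the Gibbs kernel at activity $tz$. By analytic continuation these coefficients determine $\gamma_m(0)$. $\square$

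\section{Conclusion}

We have constructed non-Gibbs states of the interacting Bose gas which are positive and cluster in every direction. For the model of \cite{P1} they are stationary to all orders in the coupling. On the lattice they are exactly stationary at any nonzero coupling and cluster exponentially. Thus on the lattice the equations of motion, positivity and decay of correlations do not suffice to single out equilibrium.

For a repulsive gas in $\mathbb R^3$, rapid clustering removes the boundary terms of the chain, and the Gibbs formula then follows for every state analytically connected to the vacuum. Whether exactly stationary clustering non-Gibbs states exist in $\mathbb R^3$ outside this class remains open.

\end{document}
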